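# A SHORT PROOF OF THE STABILIZATION THEOREM FOR THE GRAY FILTRATION ON PHANTOM MAPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Ghienne's theorem on the stabilization of the Gray filtration. That the filtration between finite type spaces can only stabilize to a point follows from a counting argument, in which an arbitrary set of integers is recovered from one element of a countable group. The two rational criteria, for arbitrary connected domains, follow from one lifting property of the Whitehead tower, proved by compactness on cochains. No space is localized or completed.

## 1. Introduction

The aim of this paper is a short proof of the theorem of Ghienne [3, Theorem 2.4] which describes how the Gray filtration on phantom maps can stabilize.

Spaces, maps and homotopies are pointed, and spaces have the homotopy type of CW-complexes. We write $Y^{(n)}$ for the $n$-th Postnikov section of $Y$, and $Y\langle n\rangle$ for its $n$-connected cover.

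A map $X\to Y$ is *$\mathcal F$-phantom* if it becomes inessential after composition with any map from a finite complex to $X$. It is *$\mathcal FD$-phantom* if the same holds for finite dimensional complexes. The corresponding subsets of $[X,Y]$ are denoted $\mathrm{Ph}_{\mathcal F}(X,Y)$ and $\mathrm{Ph}_{\mathcal FD}(X,Y)$. They agree when $X$ is of finite type, that is, has finite skeleta, and we then drop the subscript.

Section 2 contains the statements and a comparison with earlier work. The proofs occupy Sections 3 and 4, which are independent of each other.

## 2. The Gray filtration and its stabilization

The filtration originates in Gray's thesis [4]. We use the form given to it in [3].

**Definition 2.1.** *For $k\ge 0$, let $\mathrm{Ph}^k_{\mathcal F}(X,Y)$ be the image of the map*
$$\mathrm{Ph}_{\mathcal F}(X,Y\langle k\rangle)\longrightarrow \mathrm{Ph}_{\mathcal F}(X,Y),$$
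*and let $\mathrm{Ph}^\infty_{\mathcal F}(X,Y)$ be the intersection of this decreasing sequence of sets. The sets $\mathrm{Ph}^k_{\mathcal FD}(X,Y)$ and $\mathrm{Ph}^\infty_{\mathcal FD}(X,Y)$ are defined in the same way.*

Here is the result we prove.

**Theorem 2.2.** [3, Theorem 2.4] *Let $Y$ be a nilpotent space of finite type, and $k\geq 0$.*

*1) If $X$ is nilpotent of finite type and $\mathrm{Ph}^k(X,Y)=\mathrm{Ph}^\infty(X,Y)$, then $\mathrm{Ph}^k(X,Y)=\{*\}$.*

*2) If $X$ is 0-connected and $H^k(X;\pi_{k+1}(Y)\otimes\mathbb Q)=0$, then $\mathrm{Ph}^k_{\mathcal F}(X,Y)=\mathrm{Ph}^{k+1}_{\mathcal F}(X,Y)$.*

*3) If $X$ is 0-connected and $H^m(X;\pi_{m+1}(Y)\otimes\mathbb Q)=0$ for all $m\ge k$, then $\mathrm{Ph}^k_{\mathcal F}(X,Y)=\{*\}$.*

**Remark 2.3.** Our proof of Point *1)* applies to $\mathcal FD$-phantom maps whenever the groups $[X,\Omega Y^{(n)}]$ are countable for large $n$, which is the generality of [3, Remark 2.5]. In Points *2)* and *3)*, we use of $Y$ only that the homotopy groups appearing in the hypothesis are finitely generated. No hypothesis on $\pi_1(Y)$ is needed.

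Hà and Strom [6] had obtained the case $k=0$ of Point *1)*, and Points *2)* and *3)* for nilpotent $X$ of finite type. Iriye [7] later showed that $\mathrm{Ph}^\infty(X,Y)$ can be non trivial for spaces of finite type, so Point *1)* cannot be explained by the vanishing of that set.

Point *1)* has a purely algebraic counterpart. Let
$$\cdots\xrightarrow{p}G_2\xrightarrow{p}G_1\xrightarrow{p}G_0=1$$
be a tower of groups. Following [1, Ch. IX], $L:=\varprojlim^1_n G_n$ is the set of orbits of $\prod_n G_n$ acting on itself by
$$(g\cdot x)_n=g_n\,x_n\,p(g_{n+1})^{-1}.$$
Put $K^n_k:=\mathrm{Ker}(G_n\to G_k)$ for $n\ge k$, and $K^n_k:=1$ for $n<k$.

**Definition 2.4.** *The* algebraic Gray filtration *consists of the sets $L^k\subseteq L$ of orbits which meet $\prod_n K^n_k$. We put $L^\infty:=\bigcap_k L^k$.*

In [3], $L^k$ is defined as the kernel of $L\to\varprojlim^1_n (G_n/K^n_k)$. This is the same set. Indeed, $\prod_n G_n\to\prod_n (G_n/K^n_k)$ is onto, so the image of $x$ lies in the orbit of $1$ exactly when some $g\cdot x$ has image $1$.

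**Theorem 2.5.** [3, Theorem 2.15] *Suppose that $G_n$ is countable for all large $n$. If $L^k=L^\infty$, then $L^k=\{*\}$.*

Theorem 2.5 also applies to the set $\mathrm{SNT}(X)$ of homotopy types having the same $n$-type as a connected space $X$ for every $n$. Wilkerson [12] identifies this set with $\varprojlim^1_n\mathrm{Aut}(X^{(n)})$, and $\mathrm{SNT}^k(X)$ is by definition the corresponding $L^k$. So, if the groups $\mathrm{Aut}(X^{(n)})$ are countable, the equality $\mathrm{SNT}^k(X)=\mathrm{SNT}^\infty(X)$ forces $\mathrm{SNT}^k(X)=\{X\}$. This gives Point *1)* of [3, Theorem 3.3]. We do not treat the other results of [3].

We now compare the proofs. The one in [3] is the only proof of Theorem 2.2 in this generality that we know of.

For Point *1)*, that proof starts from the theorem of McGibbon and Møller [9] that the $\varprojlim^1$ of a tower of countable groups is uncountable unless the tower is Mittag-Leffler. It transfers this to the filtration by means of indices of towers and a comparison of two six-term exact sequences. We replace both steps by the direct count of Lemma 3.1. The conclusion of that lemma is implicit in [3, Theorem 4.4]. The idea of producing many classes from a non stationary chain of subgroups goes back to Gray [5], Geoghegan [2] and [9].

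For Points *2)* and *3)*, the proof in [3] rests on two substantial theorems. One is Sullivan's description of $\mathcal F$-phantom maps by the profinite completion $Y\to\widehat Y$ [11]. The other is the splitting, due to Roitberg and Touhey [10], of the fiber of that completion. We use neither. We keep Sullivan's idea of taking limits of compact sets, but apply it to a single group of cochains (Lemma 4.1). Point *3)* then follows from the contractibility of the limit of the Whitehead tower.

Apart from basic algebraic topology, we rely on the following two standard facts.

**(A)** [1, Ch. IX, §3] If $Z$ is the limit of a tower of fibrations $\{Z_n\}_n$, then the kernel of $[X,Z]\to\varprojlim_n[X,Z_n]$ is in natural bijection with $\varprojlim^1_n[X,\Omega Z_n]$.

**(B)** [8, §§23–24] For an abelian group $\pi$ and $m\geq1$, there are simplicial abelian groups $K(\pi,m)\subseteq E(\pi,m)$ with one vertex, such that maps from a simplicial set $Z$ to $E(\pi,m)$ are the normalized cochains in $C^m(Z;\pi)$, and maps to $K(\pi,m)$ are the cocycles. One has $[Z,K(\pi,m)]=H^m(Z;\pi)$. The coboundary $\delta:E(\pi,m)\to K(\pi,m+1)$ is a Kan fibration with contractible total space.

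## 3. The counting approach to $\mathcal FD$-phantom maps

In this section we prove Theorem 2.5 and Point *1)* of Theorem 2.2.

**Lemma 3.1.** *Let $m\ge k$. If $G_m$ is countable and $L^k=L^m$, then the decreasing sequence of groups $A_n:=\mathrm{Im}(K^n_k\to G_m)$, $n\ge m$, is eventually constant.*

*Proof.* For $n\ge m$, write $\bar u$ for the image in $G_m$ of $u\in G_n$, and put $B_n:=\mathrm{Im}(G_n\to G_m)$. Then $A_n=B_n\cap K^m_k$. Let $J$ be the set of $n\geq m$ such that $A_n\ne A_{n+1}$. For each $n\in J$ we can therefore fix $a_n\in K^n_k$ with $\bar a_n\notin B_{n+1}$.

Given a subset $I\subseteq J$, put $x_n:=a_n$ for $n\in I$, and $x_n:=1$ otherwise. The orbit of $x$ belongs to $L^k=L^m$, so we can choose $g$ with $g\cdot x\in\prod_n K^n_m$. This means that
$$\bar g_{n+1}=\bar g_n\,\bar x_n\qquad(n\ge m).$$
Since $\bar g_{n+1}\in B_{n+1}$, we obtain
$$n\in I\iff \bar x_n\notin B_{n+1}\iff \bar g_n\notin B_{n+1}.$$

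Thus $\bar g_n$ determines whether $n\in I$, hence determines $x_n$, hence $\bar g_{n+1}$. By induction, the single element $g_m$ determines $I$. So the set of all subsets of $J$ injects into the countable group $G_m$, and $J$ is finite. $\square$

The next lemma is the classical Mittag-Leffler criterion. We include its proof for completeness.

**Lemma 3.2.** *Let $\{H_n\}_n$ be a tower of groups. Suppose that, for all large $m$, the images of $H_n\to H_m$ are eventually constant in $n$. Then $\varprojlim^1_n H_n=\{*\}$.*

*Proof.* By projecting down the tower, the hypothesis holds for every $m$. Given $x\in\prod_n H_n$, define $\varphi_n:H_{n+1}\to H_n$ by $\varphi_n(h):=x_n\,p(h)$. The set $\varphi_m\circ\cdots\circ\varphi_{n-1}(H_n)$ is a left coset of $\mathrm{Im}(H_n\to H_m)$. These cosets decrease with $n$, so they are eventually equal to a fixed non empty set $T_m$, and $\varphi_m(T_{m+1})=T_m$. Choose successively $h_m\in T_m$ with $h_m=\varphi_m(h_{m+1})$. Then $x=h\cdot 1$. $\square$

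*Proof of Theorem 2.5.* We have $L^k=L^m$ for every $m\ge k$. By Lemma 3.1, the tower $\{K^n_k\}_n$ satisfies the hypothesis of Lemma 3.2. So every element of $\prod_n K^n_k$ lies in the orbit of $1$. $\square$

*Proof of Point 1) of Theorem 2.2.* Put $G_n:=[X,\Omega Y^{(n)}]$. This group is unchanged when $X$ is replaced by its $n$-skeleton. That skeleton is finite and $Y$ has countable homotopy groups, so $G_n$ is countable, by induction on the cells.

A map $X\to Y$ is $\mathcal FD$-phantom exactly when it is inessential in every $Y^{(n)}$. Hence (A) gives a bijection $\mathrm{Ph}_{\mathcal FD}(X,Y)\cong L$, natural in $Y$. By naturality, $\mathrm{Ph}^k_{\mathcal FD}(X,Y)$ corresponds to the orbits of those $x$ for which each $x_n$ lies in the image of
$$[X,\Omega (Y\langle k\rangle^{(n)})]\longrightarrow G_n .$$
This image is $K^n_k$. For $n\geq k$ this follows from the fibration $Y\langle k\rangle^{(n)}\to Y^{(n)}\to Y^{(k)}$, and for $n<k$ both groups are trivial. So $\mathrm{Ph}^k_{\mathcal FD}(X,Y)$ corresponds to $L^k$, as first observed in [6], and Theorem 2.5 applies. $\square$

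## 4. The cochain approach to $\mathcal F$-phantom maps

This section proves Points *2)* and *3)* of Theorem 2.2. We take $X$ to be a connected simplicial set and $Y$ a Kan complex. The letters $F,F'$ denote finite subcomplexes of $X$ containing the base point. A map out of $X$ is $\mathcal F$-phantom exactly when its restriction to every $F$ is inessential.

We begin with a statement about cochains alone.

**Lemma 4.1.** *Let $\pi$ be a finitely generated abelian group and $m\ge1$, with $H^m(X;\pi\otimes\mathbb Q)=0$. Let $c\in C^{m+1}(X;\pi)$. Suppose given, for each $F$, a set $S_F\subseteq C^m(F;\pi)$ such that:*

*(i) $S_F$ is a coset of a subgroup $D_F$ which contains the coboundaries;*

*(ii) $\delta b=c|_F$ for all $b\in S_F$;*

*(iii) if $F\subseteq F'$, restriction maps $S_{F'}$ into $S_F$.*

*Then there is $b\in C^m(X;\pi)$ such that $b|_F\in S_F$ for every $F$.*

*Proof.* The group $\pi$ is a dense subgroup of the compact Hausdorff group $\widehat\pi:=\varprojlim_n \pi/n\pi$. If $r$ is the rank of $\pi$, then $\widehat\pi/\pi\cong(\widehat{\mathbb Z}/\mathbb Z)^r$ is a rational vector space. The hypothesis says that $r=0$ or $H_m(X;\mathbb Z)$ is torsion. In both cases
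$$H^m(X;\widehat\pi/\pi)=\mathrm{Hom}\big(H_m(X;\mathbb Z),\widehat\pi/\pi\big)=0 .$$

We first solve the problem over $\widehat\pi$. The group $C^m(X;\widehat\pi)$ is a product of copies of $\widehat\pi$, hence compact. Let $\overline{S}_F$ be the closure of $S_F$ in $C^m(F;\widehat\pi)$. The sets
$$\{\beta\in C^m(X;\widehat\pi)\ \mid\ \beta|_F\in\overline S_F\}$$
are closed and non empty, and by *(iii)* they decrease as $F$ grows. They therefore have a common element $\beta$. By *(ii)* and continuity, $\delta\beta=c$.

Since $c$ has values in $\pi$, the reduction of $\beta$ modulo $\pi$ is a cocycle. It is then a coboundary, so that
$$\beta=b+\delta\alpha\qquad\text{with } b\in C^m(X;\pi),\quad \alpha\in C^{m-1}(X;\widehat\pi).$$

Fix $F$. By *(i)*, the closed set $\overline S_F$ is invariant under translation by $\delta C^{m-1}(F;\pi)$, and so, by density, under translation by $\delta C^{m-1}(F;\widehat\pi)$. Hence $b|_F$ lies in $\overline S_F\cap C$, where $C:=C^m(F;\pi)$.

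It remains to see that $S_F$ is closed in $C$. The subgroups $nC$, $n\geq1$, form a basis of neighborhoods of $0$ in $C$. Moreover $\bigcap_n(D_F+nC)=D_F$, because no non zero element of the finitely generated abelian group $C/D_F$ is divisible by every $n$. So $D_F$ and its coset $S_F$ are closed in $C$, and $b|_F\in S_F$. $\square$

We use the following model of the Whitehead tower. Let $Y\langle0\rangle$ be the base component of $Y$, and $Y\langle 1\rangle$ its universal cover. For $m\ge1$, put $\pi:=\pi_{m+1}(Y)$, choose a map $\iota$ inducing an isomorphism on $\pi_{m+1}$ as below, and form the pullback
$$\begin{array}{ccc}
Y\langle m+1\rangle&\longrightarrow&E(\pi,m)\\
\downarrow&&\downarrow{\scriptstyle\delta}\\
Y\langle m\rangle&\xrightarrow{\ \iota\ }&K(\pi,m+1).
\end{array}$$
By (B), the left map is a Kan fibration and $Y\langle m+1\rangle$ is the $(m+1)$-connected cover. A map $Z\to Y\langle m+1\rangle$ is a pair $(g,b)$, where $g:Z\to Y\langle m\rangle$ and $b\in C^m(Z;\pi)$ satisfy $\delta b=g^*\iota$.

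**Proposition 4.2.** *Suppose either that $m=0$, or that $m\geq1$, the group $\pi:=\pi_{m+1}(Y)$ is finitely generated, and $H^m(X;\pi\otimes\mathbb Q)=0$. Then every $\mathcal F$-phantom map $f:X\to Y\langle m\rangle$ has a strict lift $X\to Y\langle m+1\rangle$ which is $\mathcal F$-phantom.*

*Proof.* Lifting a null-homotopy shows that, for each $F$, the restriction $f|_F$ has an inessential lift to $Y\langle m+1\rangle$.

Let $m=0$. As $f$ is trivial on $\pi_1$, it has a lift $\tilde f$ to the universal cover. If $F$ is connected, $\tilde f|_F$ is the only pointed lift of $f|_F$, so it is inessential. Every $F$ lies in a connected one, and thus $\tilde f$ is $\mathcal F$-phantom.

Let $m\ge1$. Put $c:=f^*\iota$ and
$$S_F:=\{\,b\in C^m(F;\pi)\ \mid\ \delta b=c|_F\ \text{ and }\ (f|_F,b):F\to Y\langle m+1\rangle\text{ is inessential}\,\}.$$
These sets are non empty, and they clearly satisfy conditions *(ii)* and *(iii)* of Lemma 4.1.

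To check *(i)*, note that $K(\pi,m)$ acts on $Y\langle m+1\rangle$ by translating the coordinate in $E(\pi,m)$. So the group $H^m(F;\pi)$ acts on the set $[F,Y\langle m+1\rangle]$, by $[z]\cdot[g,b]=[g,b+z]$. Let $D_F$ be the group of cocycles whose class fixes the trivial element $*$. It contains the coboundaries. Choose $b_F\in S_F$. The solutions of $\delta b=c|_F$ are the cochains $b_F+z$ with $z$ a cocycle, and
$$[f|_F,\,b_F+z]=[z]\cdot * .$$
Therefore $S_F=b_F+D_F$.

Lemma 4.1 now provides $b\in C^m(X;\pi)$ with $b|_F\in S_F$ for all $F$. Then $\delta b=c$, and $(f,b)$ is a lift of $f$ which is inessential on every $F$. $\square$

*Proof of Points 2) and 3) of Theorem 2.2.* The homotopy groups of a nilpotent space of finite type are finitely generated. Point *2)* is therefore immediate from Proposition 4.2 with $m=k$.

For Point *3)*, let $f_k:X\to Y\langle k\rangle$ be $\mathcal F$-phantom. Repeated use of Proposition 4.2 gives $\mathcal F$-phantom maps $f_m:X\to Y\langle m\rangle$, $m>k$, each a strict lift of the previous one. So $f_k$ factors through the Kan complex $\varprojlim_m Y\langle m\rangle$.

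For each $i$, the tower $\{\pi_i(Y\langle m\rangle)\}_m$ is eventually trivial. By (A), applied to spheres, all homotopy groups of $\varprojlim_m Y\langle m\rangle$ vanish, including $\pi_0$. This limit is thus contractible, and $f_k$ is inessential. $\square$
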